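\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coeff}{Coeff}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\hilb}{\Hilb^n(\IC^2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Chern classes of the Hilbert scheme via an elliptic curve]
{Chern classes of the Hilbert scheme of points on the affine plane
via an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissi\`ere expressed the Chern classes and the Chern character of the
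tangent bundle of $\hilb$ in Nakajima's basis by two generating series. We
give a short geometric proof of both. Linear systems on an elliptic curve
provide a dual basis made of products of projective spaces. On each of them
the tangent bundle is stably a sum of line bundles, and the two series follow
by expanding $(1-h^2)^n$ and $e^h+e^{-h}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 0$ be an integer and $\hilb$ the Hilbert scheme of finite
subschemes of length $n$ of the affine plane. Fogarty \cite{Fo} showed that it
is smooth of dimension $2n$, and Ellingsrud-Str{\o}mme \cite{ES1} found its
Betti numbers. The creation operators of Nakajima \cite{N} and Grojnowski
\cite{Gro} identify the rational cohomology $\bigoplus_n H^*(\hilb)$ with the
vector space $\Lambda:=\IQ[p_1,p_2,\ldots]$. Lehn \cite{L} computed the Chern
classes of the tautological bundle in these terms, and Boissi\`ere \cite{B1}
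those of the tangent bundle.

The argument of \cite{B1} has two parts. The shape of the answer comes from
universal formulas on projective surfaces, which rest on Lehn's operator
calculus and on the recursion of Ellingsrud-G\"ottsche-Lehn \cite{EGL}. The
coefficients come from equivariant localization \cite{B2}, characters of
symmetric groups and a hypergeometric identity. Boissi\`ere and
Nieper-Wi{\ss}kirchen \cite{BN} replaced this identity by a more elementary
one and so reached all multiplicative classes, but their proof keeps the
universal formulas and the localization (see also \cite{NW}). Recently, Thibon
\cite{T} recovered the coefficients by a calculation in the graded
Farahat-Higman algebra. That approach relies on the description of the cup
product of $\hilb$ due to Lehn-Sorger \cite{LS}.

The purpose of this paper is to prove Boissi\`ere's theorem with none of these
tools.

\begin{theorem}[Boissi\`ere]\emph{(\cite[Theorem 1.1]{B1})}\label{th:main}
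Let $C_k:=\frac{1}{k+1}\binom{2k}{k}$ denote the Catalan numbers. As formal
series in $p_1,p_2,\ldots$ one has:
\begin{align*}
\sum_{n\geq 0}c\left(T\hilb\right)
&=\exp\left(\sum_{k\geq 0}(-1)^kC_k\frac{p_{2k+1}}{2k+1}\right),\\
\sum_{n\geq 0}ch\left(T\hilb\right)
&=2e^{p_1}\sum_{k\geq 0}\frac{p_{2k+1}}{(2k+1)!}.
\end{align*}
\end{theorem}

Here is the plan of the proof. The open subset $\IC^*\times\IC^*$ of the plane
is a holomorphic bundle of affine lines over an elliptic curve. Lifting the
divisors of a complete linear system of degree $n$ to this bundle gives a
continuous map $\varphi_n:\IP^{n-1}\to\hilb$ such that
$$
\varphi_n^*T\hilb=n\,\cO(1)+n\,\cO(-1)\ \text{ in $K$-theory},\qquad
\int_{\IP^{n-1}}\varphi_n^*p_n=n^2
$$
(\S\ref{ss:lift}). Products of such families, placed far apart in the plane,
are dual to the monomials in the $p_m$ (\S\ref{ss:dual}). This explains the
exponential, and the coefficient of $p_n$ in the exponent is that of $h^{n-1}$
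in $(1-h^2)^n/n^2$. About Hilbert schemes we only use their construction as
complex manifolds and the description of Nakajima's basis by subvarieties,
both recalled in \S\ref{s:coh}.

The ingredients are classical. The fibration of $\IC^*\times\IC^*$ is Serre's
example \cite[Chapter VI, \S3]{H}. The space of subschemes transverse to a
fibration goes back to Atiyah-Hitchin \cite{AH}. Linear systems on an elliptic
curve are familiar as Lagrangian subspaces of generalized Kummer varieties
(see \cite{HT}). Pairing Nakajima's basis with products of cycles having
disjoint supports is also standard, the usual factors being punctual Hilbert
schemes \cite{N,ES2,CM}; for tautological intersection numbers on these, see
\cite[\S13]{T}. What appears to be new is the map $\varphi_n$, which replaces
these singular varieties by projective spaces.

\section{Cohomology of the Hilbert scheme of the plane}\label{s:coh}

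This section fixes the notation and states the two results that we take from
the literature.

{\it Conventions.} We use the classical topology and cohomology with rational
coefficients. For a compact manifold $M$, we write $K(M)$ for the Grothendieck
group of topological complex vector bundles. The integral $\int_M$ vanishes on
classes that are not of top degree. A closed analytic subset $Z$ of pure
codimension $d$ in a complex manifold has a fundamental class $[Z]$ of degree
$2d$. These classes are compatible with products and with inverse images under
holomorphic submersions, in particular with restriction to open subsets.

\subsection{Open subsets}

For an open subset $V\subset\IC^2$, let $V^{[n]}\subset\hilb$ be the set of
subschemes supported in $V$.

\begin{theorem}[Douady, Fogarty]\emph{(see \cite[\S\S3.1--3.3]{CM})}
\label{th:open}
The complex manifold $\hilb$ represents the functor of holomorphic flat
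families of subschemes of length $n$ of $\IC^2$, and the cycle map to the
$n$-th symmetric product of $\IC^2$ is holomorphic. The subsets $V^{[n]}$ are
open. If $V_1,\ldots,V_l$ are pairwise disjoint open subsets and
$n_1+\cdots+n_l=n$, the union of subschemes is an open embedding
$$
V_1^{[n_1]}\times\cdots\times V_l^{[n_l]}\hookrightarrow\hilb.
$$
\end{theorem}

The \emph{tautological bundle} $B_n$ is the vector bundle of rank $n$ on
$\hilb$ with fibre $H^0(\cO_\xi)$ at $\xi$.

\subsection{The Nakajima basis}

Let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be a partition of $n$ with
$l=l(\lambda)$ non-zero parts, $\alpha_r$ of which are equal to $r$. Set
$a(\lambda):=\prod_r\alpha_r!$ and
$p_\lambda:=p_{\lambda_1}\cdots p_{\lambda_l}$. In Theorem \ref{th:main}, the
monomial $p_\lambda$ stands for the class
$\kq_{\lambda_1}(1)\cdots\kq_{\lambda_l}(1)|0\rangle$. Here $|0\rangle$ is the
unit of $H^*(\Hilb^0(\IC^2))$, and the \emph{creation operator} $\kq_m(1)$ is
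induced by the correspondence that increases the length of a subscheme by $m$
at one arbitrary point.

Let $X_\lambda\subset\hilb$ be the set of subschemes supported at exactly $l$
points, with multiplicities $\lambda_1,\ldots,\lambda_l$. By Brian\c{c}on
\cite{Br}, it is irreducible of codimension $n-l$. The set $X_{(n)}$ of
subschemes supported at one point is closed.

\begin{theorem}[Nakajima, Grojnowski]\emph{(\cite{N,Gro}; for the formula, see
\cite[Lemma 3.4.1]{CM})}\label{th:basis}
The classes $p_\lambda$, for $\lambda\vdash n$, form a basis of $H^*(\hilb)$,
and:
$$
p_\lambda=a(\lambda)\left[\overline{X_\lambda}\right]
\in H^{2(n-l(\lambda))}(\hilb).
$$
\end{theorem}

\section{Projective spaces in the Hilbert scheme}

In this section, we construct the maps $\varphi_n$ and deduce a formula for
the coordinates of any cohomology class in the basis $(p_\lambda)$.

\subsection{Divisors on an elliptic curve}

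Let $E:=\IC/(\IZ+i\IZ)$ and $n\geq 1$. The effective divisors
$D=(e_1)+\cdots+(e_n)$ on $E$ form the compact complex manifold $E^{(n)}$. It
carries a vector bundle $B_n^E$ with fibre $H^0(\cO_D)$ at $D$, and contains
the curve $\Delta:=\{n(e)\,|\,e\in E\}$.

The sum map $\sigma:E^{(n)}\to E$ is a submersion, since translating a divisor
by $e$ adds $ne$ to its sum. By Abel's theorem, the fibre $P:=\sigma^{-1}(0)$
is the complete linear system of a line bundle $L$ of degree $n$, so
$P\cong\IP^{n-1}$.

\begin{lemma}\label{lemm:curve}
The following hold, the first two in $K(P)$:
$$
(a)\ \ TE^{(n)}|_P=n\,\cO(1),\qquad
(b)\ \ B_n^E|_P=n\,\cO(-1),\qquad
(c)\ \ \int_P[\Delta]=n^2.
$$
\end{lemma}

\begin{proof}
(a) As a fibre of $\sigma$, the hypersurface $P$ has trivial normal bundle.
The Euler sequence gives $TP+\cO=n\,\cO(1)$.

(b) The universal divisor $\cD\subset P\times E$ is cut out by the
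tautological section of $\cO(1)\boxtimes L$, so there is an exact sequence
$$
0\to\cO(-1)\boxtimes L^{-1}\to\cO_{P\times E}\to\cO_\cD\to 0.
$$
We have $h^0(L^{-1})=0$, $h^1(L^{-1})=n$ and $h^0(\cO_E)=h^1(\cO_E)=1$, and
$\cD$ is finite over $P$. The long exact sequence of direct images on $P$ is
therefore
$$
0\to\cO\to B_n^E|_P\to\cO(-1)^{\oplus n}\to\cO\to 0.
$$

(c) The map $\delta:e\mapsto n(e)$ sends $E$ bijectively onto $\Delta$, and
$[P]$ is the pull-back by $\sigma$ of the class of a point. So the
intersection number of $P$ and $\Delta$ is the degree of $\sigma\circ\delta$.
This map is the multiplication by $n$ on $E$, of degree $n^2$.
\end{proof}

\subsection{Lifting the divisors to the plane}\label{ss:lift}

Let $\Gamma:=\{(a+ib,b)\,|\,a,b\in\IZ\}\subset\IC^2$. The map
$$
(z,w)\mapsto\left(e^{2\pi i(z-iw)},e^{2\pi iw}\right)
$$
identifies $S:=\IC^2/\Gamma$ with the open subset $\IC^*\times\IC^*$ of the
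plane. The coordinate $z$ maps $\Gamma$ isomorphically onto $\IZ+i\IZ$. It
therefore induces a holomorphic map $\theta:S\to E$, which is a principal
$\IC$-bundle for the translations in $w$. If $\Omega\subset\IC$ is a translate
of the open unit square, viewed as an open subset of $E$, the coordinates
$(z,w)$ identify $\theta^{-1}(\Omega)$ with $\Omega\times\IC$. Every finite
subset of $E$ lies in such an $\Omega$.

Let $U\subset S^{[n]}\subset\hilb$ be the set of subschemes $\xi$ that
$\theta$ maps isomorphically onto a divisor of $E$, and call this divisor
$\rho(\xi)$. The fibre $\rho^{-1}(D)$ is the set of sections of the principal
bundle $\theta$ over the scheme $D$. Hence $H^0(\cO_D)$ acts on it, simply
transitively.

\begin{lemma}\label{lemm:affine}
The subset $U$ is open in $\hilb$, and this action makes $\rho:U\to E^{(n)}$ a
holomorphic affine bundle modelled on $B_n^E$.
\end{lemma}

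\begin{proof}
It suffices to consider the subschemes $\xi$ contained in one of the open sets
$\Omega\times\IC$. Such a $\xi$ lies in $U$ exactly when $z$ generates the
algebra $H^0(\cO_\xi)$, that is, when $1,z,\ldots,z^{n-1}$ is a basis of it.
This is an open condition. Expanding $z^n$ and $w$ in this basis, we write the
ideal of $\xi$ uniquely as
$$
\big(f(z),\,w-g(z)\big),
$$
where $f$ is a monic polynomial of degree $n$ with roots in $\Omega$ and $g$
is a polynomial of degree less than $n$. The coefficients of $f$ and $g$ are
holomorphic in $\xi$, because $w$ and the powers of $z$ define holomorphic
sections of $B_n$. Conversely, all such pairs $(f,g)$ define points of $U$,
and they form a flat family. By Theorem \ref{th:open}, $(f,g)$ is thus a
holomorphic chart. In this chart $\rho$ is the projection $(f,g)\mapsto f$,
and $H^0(\cO_D)=\IC[z]/(f)$ acts by addition on $g$.
\end{proof}

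\begin{proposition}\label{prop:phi}
For each $n\geq 1$ there is a continuous map $\varphi_n:\IP^{n-1}\to\hilb$
such that $\int_{\IP^{n-1}}\varphi_n^*p_n=n^2$ and, in $K(\IP^{n-1})$:
$$
\varphi_n^*T\hilb=n\,\cO(1)+n\,\cO(-1).
$$
\end{proposition}

\begin{proof}
Local sections of an affine bundle can be glued by a partition of unity, so
$\rho$ has a continuous section $s:E^{(n)}\to U$. Put $\varphi_n:=s|_P$.

The vertical tangent bundle of $\rho$ is $\rho^*B_n^E$, which gives an exact
sequence
$$
0\to\rho^*B_n^E\to TU\to\rho^*TE^{(n)}\to 0.
$$
Since $U$ is open in $\hilb$, we get $s^*T\hilb=TE^{(n)}+B_n^E$. Now apply
parts (a) and (b) of Lemma \ref{lemm:curve}.

A subscheme $\xi\in U$ is supported at one point if and only if $\rho(\xi)$
is. Thus $X_{(n)}\cap U=\rho^{-1}(\Delta)$. As $p_n=[X_{(n)}]$ and $\rho$ is a
submersion, $p_n|_U=\rho^*[\Delta]$. Hence $s^*p_n=[\Delta]$, and part (c) of
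the same lemma gives the integral.
\end{proof}

\subsection{A dual basis}\label{ss:dual}

Let $\lambda=(\lambda_1,\ldots,\lambda_l)\vdash n$. By compactness, the
subschemes in the image of $\varphi_{\lambda_j}$ are all supported in one
bounded subset of the plane. We compose each $\varphi_{\lambda_j}$ with a
translation of $\IC^2$, so that these $l$ subsets lie in pairwise disjoint
open balls $V_1,\ldots,V_l$. This does not change the homotopy classes of the
maps, so Proposition \ref{prop:phi} still applies to them. Their product is a
map
$$
\varphi_\lambda:P_\lambda:=\prod_{j=1}^l\IP^{\lambda_j-1}\longrightarrow
W:=\prod_{j=1}^lV_j^{[\lambda_j]}\subset\hilb.
$$
Denote by $\cO_j(1)$ the hyperplane bundle of the $j$-th factor of $P_\lambda$
and by $h_j$ its first Chern class. Since the product $W$ is open in $\hilb$,
we have in $K(P_\lambda)$:
\begin{equation}\label{eq:tangent}
\varphi_\lambda^*T\hilb=\sum_{j=1}^l\lambda_j\big(\cO_j(1)+\cO_j(-1)\big).
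\end{equation}

\begin{proposition}\label{prop:dual}
Every class $\gamma\in H^*(\hilb)$ has the expansion:
$$
\gamma=\sum_{\lambda\vdash n}\frac{1}{a(\lambda)}
\left(\int_{P_\lambda}\varphi_\lambda^*\gamma\right)
\prod_{j=1}^{l(\lambda)}\frac{p_{\lambda_j}}{\lambda_j^2}.
$$
\end{proposition}

\begin{proof}
By Theorem \ref{th:basis} we may take $\gamma=p_\mu$ with $\mu\vdash n$. We
must show that $\int_{P_\lambda}\varphi_\lambda^*p_\mu$ equals
$a(\lambda)\prod_j\lambda_j^2$ if $\mu=\lambda$, and vanishes otherwise. Since
$P_\lambda$ has complex dimension $n-l(\lambda)$, the integral vanishes for
degree reasons unless $\mu$ and $\lambda$ have the same length $l$.

Assume that they do. A subscheme in $X_\mu\cap W$ is supported at $l$ points
and meets each of the $l$ balls. So it has exactly one point in $V_j$, of
multiplicity $\lambda_j$. Consequently $X_\mu\cap W$ is empty for
$\mu\neq\lambda$, and
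$$
X_\lambda\cap W=\prod_{j=1}^l
\left(X_{(\lambda_j)}\cap V_j^{[\lambda_j]}\right).
$$
In both cases $X_\mu\cap W$ is closed in the open set $W$, so it equals
$\overline{X_\mu}\cap W$. By Theorem \ref{th:basis}, $p_\mu|_W=0$ for
$\mu\neq\lambda$, while $p_\lambda|_W$ is $a(\lambda)$ times the cross product
of the restrictions of the classes $p_{\lambda_j}$. Proposition \ref{prop:phi}
then gives the value of the integral.
\end{proof}

\section{Total Chern class of $T\hilb$}

We come to the first formula of Theorem \ref{th:main}.

\begin{theorem}\label{th:c}
The total Chern classes of the bundles $T\hilb$ satisfy:
$$
\sum_{n\geq 0}c(T\hilb)
=\exp\left(\sum_{k\geq 0}(-1)^kC_k\frac{p_{2k+1}}{2k+1}\right).
$$
\end{theorem}

\begin{proof}
\textsc{Step 1.} By (\ref{eq:tangent}), the class $c(T\hilb)$ pulls back to
$\prod_j(1-h_j^2)^{\lambda_j}$ on $P_\lambda$. Its integral is
$\prod_jb_{\lambda_j}$, where $b_m:=\Coeff\left(h^{m-1},(1-h^2)^m\right)$.
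Summing Proposition \ref{prop:dual} over $n$, with the empty partition
contributing $1$, we obtain:
$$
\sum_{n\geq 0}c(T\hilb)
=\sum_\lambda\frac{1}{a(\lambda)}
\prod_j\frac{b_{\lambda_j}p_{\lambda_j}}{\lambda_j^2}
=\exp\left(\sum_{m\geq 1}\frac{b_m}{m^2}\,p_m\right).
$$

\textsc{Step 2.} By the binomial theorem, $b_m=0$ for $m$ even, and
\[
b_{2k+1}=(-1)^k\binom{2k+1}{k}=(-1)^k(2k+1)C_k.\qedhere
\]
\end{proof}

\section{Chern character of $T\hilb$}

\begin{theorem}\label{th:ch}
The Chern characters of the bundles $T\hilb$ satisfy:
$$
\sum_{n\geq 0}ch(T\hilb)=2e^{p_1}\sum_{k\geq 0}\frac{p_{2k+1}}{(2k+1)!}.
$$
\end{theorem}

\begin{proof}
The term $n=0$ vanishes, so let $n\geq 1$.

\textsc{Step 1.} By (\ref{eq:tangent}), the class $ch(T\hilb)$ pulls back to
$\sum_j\lambda_j(e^{h_j}+e^{-h_j})$ on $P_\lambda$. The $j$-th summand
involves only $h_j$, so its integral vanishes unless all the other factors of
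$P_\lambda$ are points. Hence only the partitions $\lambda=(m,1^{n-m})$ with
$1\leq m\leq n$ contribute to Proposition \ref{prop:dual}.

\textsc{Step 2.} For $m=1$, the integral is $2n$ and $a(\lambda)=n!$. For
$m\geq 2$, the integral is $m\left(1+(-1)^{m-1}\right)/(m-1)!$ and
$a(\lambda)=(n-m)!$. Therefore:
$$
ch(T\hilb)=\sum_{m=1}^n\left(1+(-1)^{m-1}\right)
\frac{p_m}{m!}\,\frac{p_1^{n-m}}{(n-m)!}.
$$
Summing over $n$ gives the formula, and completes the proof of Theorem
\ref{th:main}.
\end{proof}

The same cycles compute the other characteristic classes. For
$F\in 1+h\IQ[[h]]$ and a vector bundle $A$ with Chern roots $x_r$, write
$F(A):=\prod_rF(x_r)$.

\begin{corollary}
For all $F,G\in 1+h\IQ[[h]]$, the series
$\sum_{n\geq 0}F(T\hilb)\cup G(B_n)$ is equal to:
$$
\exp\left(\sum_{m\geq 1}
\Coeff\Big(h^{m-1},\big(F(h)F(-h)G(-h)\big)^m\Big)\frac{p_m}{m^2}\right).
$$
\end{corollary}

\begin{proof}
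By the definition of $U$ we have $B_n|_U\cong\rho^*B_n^E$. On $W$, the bundle
$B_n$ is the direct sum of the tautological bundles of the factors. Lemma
\ref{lemm:curve}(b) thus gives
$\varphi_\lambda^*B_n=\sum_j\lambda_j\cO_j(-1)$, and we conclude as in Step 1
of the proof of Theorem \ref{th:c}.
\end{proof}

\begin{remark}
For $F=1$ and $G=1+h$, this is Lehn's formula
$\sum_nc(B_n)=\exp\big(\sum_m(-1)^{m-1}p_m/m\big)$ for the plane
\cite[Theorem 4.6]{L}. Up to Lagrange inversion, the cases $G=1$ and $F=1$ are
the two main formulas of \cite{BN}.
\end{remark}

\end{document}
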